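\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{On bounded, positive and slowly growing solutions\\ of the archetypal equation with rescaling}
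\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For the archetypal equation $y(x)=\EE\{y(\alpha(x-\beta))\}$, we prove counterparts of the Choquet--Deny theorem on bounded solutions and of Deny's theorem on positive solutions. The random pair $(\alpha,\beta)$ need not have a density. Solutions are represented as $y=c+\gamma\star m$, where $\gamma$ solves the equation with the shifts removed and $m$ is a self-similar measure. If $K=\EE\{\ln|\alpha|\}>0$, this formula gives all bounded solutions. Non-constant continuous ones exist if and only if $\alpha>0$ or $|\alpha|$ is confined to the powers of one number, which answers a question of Derfel. Provided that $\EE\{|\beta|\}<\infty$ (a condition that cannot be weakened), and under standard moment assumptions when $K\le0$, the formula gives all continuous solutions bounded on one side. Finally, we study continuous solutions of order $1$, $\ln|x|$ or $|x|^\kappa$ for $K>0$, $K=0$ or $K<0$, respectively, where $\EE\{|\alpha|^\kappa\}=1$. They form a space of dimension $1$, $2$ or $\infty$, depending only on the closed group generated by the values of $\alpha$.

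\medskip\noindent
\emph{Keywords}: Functional equations with rescaling; pantograph equation; positive harmonic function; Poisson formula; perpetuity; conditioned random walk

\medskip\noindent
\emph{MSC}: Primary 39B22; Secondary 34K06, 60G42, 60J45, 60J50.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The archetypal equation}
Let $(\alpha,\beta)$ be a random pair with distribution $\mu$. Our subject is the equation
\begin{equation}\label{eq:AE}
y(x)=\EE\{y(\alpha(x-\beta))\},\qquad x\in\RR,
\end{equation}
introduced by Derfel \cite{Der} and named the \emph{archetypal equation} (AE) by Bogachev, Derfel \& Molchanov \cite{BDM}. Its best-known instances are the functional equation
\begin{equation}\label{eq:func}
y(x)=\sum\nolimits_i p_i\,y(a_i(x-b_i)),\qquad p_i>0,\quad \sum\nolimits_i p_i=1,
\end{equation}
and the balanced pantograph equation
\begin{equation}\label{eq:pant}
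y'(x)+y(x)=\sum\nolimits_i p_i\,y(a_ix),
\end{equation}
which arises when $\beta$ is exponentially distributed and independent of $\alpha$.

Without rescaling ($\alpha\equiv1$) the theory is complete. Bounded solutions are periodic (Choquet \& Deny \cite{CD}), and non-negative solutions are mixtures of exponentials with periodic coefficients (Deny \cite{Deny}). The aim of this paper is to find what replaces these two theorems when rescaling is present. Write $\RR^*:=\RR\setminus\{0\}$. The following conditions are imposed throughout.

\begin{assumption}\label{as:1}
(i) $\alpha\ne0$ almost surely (a.s.), and $K:=\EE\{\ln|\alpha|\}$ is finite; (ii) $\PP(|\alpha|>1)>0$; (iii) there is no \emph{resonance}, i.e.\ no $c\in\RR$ such that $\alpha(c-\beta)=c$ a.s.
\end{assumption}

By a \emph{solution} we mean a locally bounded Borel function satisfying \eqref{eq:AE} almost everywhere (a.e.). A continuous solution satisfies \eqref{eq:AE} everywhere if, for instance, it is bounded or $\mu$ has compact support. We abbreviate `bounded continuous' to `b.c.'

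\subsection{Historical remarks}\label{sec:history}
Research on the AE has centred on the existence of non-constant b.c.-solutions. Under a logarithmic moment condition on $\beta$, there are none in the \emph{subcritical} case $K<0$. In the \emph{supercritical} case $K>0$ with $\alpha>0$, one is given by the distribution function of the series
\begin{equation}\label{eq:Ups}
\Upsilon:=\sum_{n=1}^\infty\frac{\beta_n}{\alpha_1\cdots\alpha_{n-1}},
\end{equation}
where $(\alpha_n,\beta_n)$ are independent identically distributed (i.i.d.)\ copies of $(\alpha,\beta)$; see \cite{Der,BDM2}. Liouville theorems in the \emph{critical} case $K=0$ were proved in \cite{BDMO} for pantograph equations and in \cite{BDM} for uniformly continuous solutions.

For $K>0$, it was shown in \cite{BDM2} that the above solution is essentially the only one with limits at $\pm\infty$. Oscillating solutions also occur, as Kato \& McLeod \cite{KM} had found for \eqref{eq:pant} with a single term. When $\PP(\alpha<0)>0$, even existence was left open in \cite{BDM2}. In particular, Derfel asked whether
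\begin{equation}\label{eq:Derfel}
y(x)=\tfrac12\,y(x-1)+\tfrac12\,y(-2x)
\end{equation}
has a non-constant b.c.-solution; see Sudzik \cite{Sud} for partial results. The study of bounded solutions was itself proposed in \cite{BDM} as a step towards describing how solutions behave at infinity.

A solution of \eqref{eq:AE} lifts to a harmonic function on the affine group, so two further lines of work are relevant. Raugi identified the bounded harmonic functions for $K\ge0$ when $\alpha>0$ and $\mu$ generates the connected affine group (see \cite[\S4.5 and Theorem 5.7]{Bab} and the summary in \cite{Bro}). The case $\GG=(0,\infty)$ of Theorem \ref{th:bounded} below is essentially contained in his results, and we make no claim of novelty for it, or for bounded solutions when $K=0$. Positive harmonic functions on the affine group were determined by \'Elie \cite{Elie} for measures with a density, a class that contains neither \eqref{eq:func} nor \eqref{eq:pant}.

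\subsection{Main results}\label{sec:results}
We shall use the following moment conditions. For $K<0$ they include the conditions of Kesten \cite{Kesten} and Goldie \cite{Goldie}. Given Assumption \ref{as:1}, they hold for all equations \eqref{eq:func} and \eqref{eq:pant} with finitely many terms.

\begin{assumption}\label{as:2}
If $K>0$, then $\EE\{\ln^+|\beta|\}<\infty$. If $K=0$, then $\EE\{|\beta|\}<\infty$ and $\EE\{\ln^2|\alpha|\}<\infty$. If $K<0$, then $\EE\{|\beta|\}<\infty$ and there is $\kappa>0$ such that
\[
\EE\{|\alpha|^\kappa\}=1,\qquad \EE\{|\alpha|^\kappa\ln^+|\alpha|\}<\infty,\qquad \EE\{|\alpha\beta|^\kappa\}<\infty.
\]
For $K\ge0$ we put $\kappa:=0$.
\end{assumption}

Let $\GG$ be the closed subgroup of $\RR^*$ generated by the support of $\alpha$. Either $\GG=\RR^*$, or $\GG=(0,\infty)$, or $\GG$ is discrete. The last case occurs exactly when $|\alpha|\in q^{\ZZ}$ a.s.\ for some $q>1$. We identify locally integrable functions with the measures of which they are densities.

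\begin{definition}
A (signed) Radon measure $\gamma$ on $\RR$ is a \emph{profile} if $\gamma(aD)=|a|^{1+\kappa}\gamma(D)$ for all $a\in\GG$ and all bounded Borel sets $D$. For a function $\chi$, this means that $\chi(ax)=|a|^\kappa\chi(x)$. A profile is \emph{regular} if it is a function that is locally Lipschitz on $\RR^*$ (we then set $\chi(0):=0$).
\end{definition}

If $\GG=\RR^*$, the profiles are the multiples of $|x|^\kappa$. If $\GG=(0,\infty)$, the multiples on the two half-lines may differ. If $\GG$ is discrete, the regular profiles form an infinite-dimensional space.

The second ingredient is a non-zero Radon measure $m$ satisfying
\begin{equation}\label{eq:m}
m(D)=\EE\{|\alpha|^\kappa\, m(\alpha(D-\beta))\}.
\end{equation}
For $K\ne0$, it is the law of $\Upsilon$ when the pairs in \eqref{eq:Ups} have distribution $|a|^\kappa\mu(\rd a,\rd b)$. For $K=0$, it is an infinite invariant measure of the kind studied by Babillot, Bougerol \& \'Elie \cite{BBE}; we construct it in \S\ref{sec:m}. Convolution is denoted by $\star$.

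\begin{theorem}[Bounded solutions]\label{th:bounded}
Let $K>0$ and $\EE\{\ln^+|\beta|\}<\infty$. A bounded Borel function $y$ is a solution of the AE if and only if
\begin{equation}\label{eq:Poisson}
y(x)=\EE\{\chi(x-\Upsilon)\}\qquad\text{(a.e.)}
\end{equation}
for a bounded profile $\chi$, which is then unique. A non-constant b.c.-solution exists if and only if $\GG\ne\RR^*$.
\end{theorem}

\begin{example}
Derfel's equation \eqref{eq:Derfel} has the non-constant b.c.-solution
\[
y(x)=\EE\{\cos(2\pi\log_2|x-\Upsilon|)\},\qquad \Upsilon=\sum\nolimits_{k\ge0}(-2)^{-k}G_k,
\]
where $G_k$ are i.i.d.\ with $\PP(G_k=j)=2^{-j-1}$ ($j\ge0$). By contrast, all b.c.-solutions of $y(x)=\frac12y(2x-1)+\frac12y(-3x)$ are constant, although $K>0$.
\end{example}

Our principal result is the counterpart of Deny's theorem. Call a closed half-line $H$ \emph{invariant} if $\alpha(H-\beta)\subset H$ a.s. This forces $\alpha>0$, and by reflection it suffices to consider $H=(-\infty,p]$.

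\begin{theorem}[Positive solutions]\label{th:positive}
Let\/ $\EE\{|\beta|\}<\infty$, and let $y\ge0$ be a continuous function.
\begin{itemize}
\item[\rm(a)] If $K>0$, then $y$ is a solution if and only if $y=\gamma\star m$ for a profile $\gamma\ge0$.
\item[\rm(b)] If $K\le0$ and no half-line is invariant, then $y$ is a solution if and only if it is constant.
\item[\rm(c)] If $K\le0$, a half-line $(-\infty,p]$ is invariant and Assumption \ref{as:2} holds, then $y$ is a solution if and only if $y=c+\gamma\star m$, where $c\ge0$ and $\gamma\ge0$ is a profile carried by $(0,\infty)$.
\end{itemize}
These representations are unique. In {\rm(a)} and {\rm(c)}, every regular profile of the stated kind gives a continuous solution.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $\EE\{|\beta|\}<\infty$, Assumption \ref{as:2} holds and $\GG$ is not discrete. If $K>0$ and $\alpha>0$, or if $K\le0$ and $(-\infty,p]$ is invariant, then the continuous solutions bounded on one side are
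\begin{equation}\label{eq:canon}
y(x)=c_0+c_1\int_{(-\infty,x)}(x-u)^\kappa\,m(\rd u),\qquad c_0,c_1\in\RR.
\end{equation}
In all other cases (up to reflection) they are constant.
\end{corollary}

\begin{remark}
The first moment of $\beta$ cannot be replaced by $\EE\{\Phi(|\beta|)\}<\infty$ for any function $\Phi(t)=o(t)$; see Proposition \ref{pr:sharp}. Positive solutions thus differ from bounded ones, for which a logarithmic moment suffices.
\end{remark}

The last theorem has no sign restriction. Define the growth function
\[
V(x):=1\quad(K>0),\qquad V(x):=\ln(\re+|x|)\quad(K=0),\qquad V(x):=1+|x|^\kappa\quad(K<0),
\]
and let $\calH$ be the space of continuous solutions with $y=O(V)$.

\begin{theorem}[Slowly growing solutions]\label{th:growth}
Let Assumption \ref{as:2} hold. Whatever the sign of $K$,
\[
\dim\calH=\begin{cases}1,&\GG=\RR^*,\\ 2,&\GG=(0,\infty),\\ \infty,&\GG\text{ is discrete}.\end{cases}
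\]
If $K\le0$, every $y\in\calH$ has the form $y=c+\sum_{k\ge0}\chi\star m_k$ (a.e.), where $\chi$ is a profile with $|\chi(x)|\le C|x|^\kappa$ and $m=\sum_k m_k$ is the decomposition \eqref{eq:mk}. Moreover, for $K\le0$, every continuous solution with $y=o(V)$ is constant.
\end{theorem}

Thus the sign of $K$ fixes the rate $V$, while the number of solutions growing at this rate is decided by $\GG$ alone.

\begin{remark}
For discrete $\GG$, we do not determine which irregular profiles have a continuous convolution with $m$. This depends on the smoothness of $m$, which may be, for example, a Bernoulli convolution. Equations with $|\alpha|\le1$ are excluded by Assumption \ref{as:1}; those of the form \eqref{eq:func} are treated in Remark \ref{rm:contr}.
\end{remark}

\subsection{The method: conditioning on expansion}
Put $g_n(x):=\alpha_n(x-\beta_n)$, $w_n:=g_n\circ\dots\circ g_1$ and $Ty:=\EE\{y\circ g_1\}$. As in \cite{BDM}, solutions are regarded as harmonic functions of the Markov chain
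\begin{equation}\label{eq:chain}
X_n=w_n(x)=A_n(x-B_n),\qquad A_n:=\prod_{k=1}^n\alpha_k,\quad B_n:=\sum_{k=1}^n\frac{\beta_k}{A_{k-1}}.
\end{equation}
We follow the whole function $y\circ w_n$, rather than its value at one point, under a measure $\PP^*$ which forces $|A_n|\to\infty$. After normalization, $y\circ w_n$ converges. Once the shift $B_n$ is removed, the limit does not depend on the order of the steps, so by the Hewitt--Savage law it is a non-random profile. This use of exchangeability is borrowed from the martingale proof of the Choquet--Deny theorem by Sz\'ekely \& Zeng \cite{SZ}.

The main task is then to recover $y$ from its profile. For $K>0$ this is done by a maximum principle in the mean. For $K\le0$ we stop the chain at the ladder epochs of $\ln|A_n|$, a device familiar from \cite{BBE}.

\subsubsection*{Layout.}
The measures $\PP^*$ and $m$ are introduced in \S\ref{sec:prelim}, and the profile of a solution in \S\ref{sec:profile}. The supercritical case is treated in \S\ref{sec:super}. The other two cases, and the pantograph equation, are treated in \S\ref{sec:sub}. The Appendix contains the proof of Lemma \ref{lm:m} and the counterexample concerning the first moment.

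\section{Preliminaries}\label{sec:prelim}
In \S\S\ref{sec:prelim}--\ref{sec:profile}, Assumption \ref{as:2} is in force unless stated otherwise. The letter $C$ denotes constants that may vary from line to line. Let $\calF_n:=\sigma(g_1,\dots,g_n)$, $\xi:=\ln|\alpha|$ and $S_n:=\ln|A_n|$. The descending ladder epochs are
\[
\tau_0:=0,\qquad \tau_k:=\inf\{n>\tau_{k-1}\colon S_n<S_{\tau_{k-1}}\},\qquad \tau:=\tau_1.
\]
We use the following standard facts \cite[Chs XI, XII, XVIII]{Feller}.
\begin{itemize}
\item[(R1)] The renewal measure of a random walk with non-zero mean is uniformly bounded on unit intervals.
\item[(R2)] For a random walk with finite positive mean there is $C$ such that, for each $t\ge0$, the walk visits $[t,t+C]$ with probability at least $\frac12$.
\item[(R3)] If $K\le0$, all $\tau_k$ are a.s.\ finite, and the measure $U(\rd s):=\sum_{n\ge0}\PP(S_n\in\rd s,\tau>n)$ on $[0,\infty)$ is uniformly bounded on unit intervals. (By duality, it is the renewal measure of the weak ascending ladder heights.) If $K=0$ then $\EE\{\tau\}=\infty$; if also $\EE\{\xi^2\}<\infty$, the ladder heights in both directions have finite means.
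\end{itemize}

\subsection{The conditioned chain}
For $K=0$, let $h(t):=\sum_{k\ge0}\PP(S_{\tau_k}\ge-t)$. This function is non-decreasing and vanishes for $t<0$. Also, $h(0)=1$, $h(t)/t$ has a positive limit at $+\infty$, and $\EE\{h(t+\xi)\}=h(t)$ for $t\ge0$ (see \cite{BD,AGKV}). Put
\[
\ell(a):=|a|^\kappa,\ \ \Omega_n:=\Omega\quad(K\ne0);\qquad \ell(a):=h(\ln|a|),\ \ \Omega_n:=\{\tau>n\}\quad(K=0),
\]
where $\Omega$ is the space of all sequences $(g_n)$. In each case $\ell\asymp V$ on $\{|a|\ge1\}$, and $\ell(ab)/\ell(b)\to|a|^\kappa$ as $|b|\to\infty$. Define a probability measure $\PP^*$ on $\Omega$ by
\begin{equation}\label{eq:Pstar}
\rd\PP^*=\ell(A_n)\,\one_{\Omega_n}\,\rd\PP\quad\text{on }\calF_n.
\end{equation}
So $\PP^*=\PP$ if $K>0$. If $K<0$, the pairs are i.i.d.\ under $\PP^*$ with law $|a|^\kappa\mu(\rd a,\rd b)$. If $K=0$, the walk $(S_n)$ is conditioned to stay non-negative.

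\begin{lemma}\label{lm:Pstar}
\begin{itemize}
\item[\rm(a)] Under $\PP^*$, there are random times $0=\nu_0<\nu_1<\cdots$ that cut the sequence $(g_n)$ into i.i.d.\ blocks, and $0<\EE^*\{S_{\nu_1}\}<\infty$.
\item[\rm(b)] $\PP^*$-a.s., $|A_n|\to\infty$ and $B_n$ converges to a finite limit $\Upsilon$.
\item[\rm(c)] Take $n$ steps under $\PP$ restricted to $\Omega_n$, and continue with an independent sequence of law $\PP^*$. The resulting measure is absolutely continuous with respect to $\PP^*$.
\item[\rm(d)] If a closed group of affine maps contains $w_n$ $\PP$-a.s.\ on $\Omega_n$ for every $n$, then it contains $g_1$ $\PP$-a.s.
\item[\rm(e)] The law of\/ $\Upsilon$ under $\PP^*$ has no atoms.
\end{itemize}
\end{lemma}

\begin{proof}
If $K\ne0$, take $\nu_k=k$ and note that $0<\EE\{|\alpha|^\kappa\xi\}<\infty$ (for $K<0$, by convexity). Since $\EE^*\{\ln^+|\beta|\}<\infty$, part (b) follows from the law of large numbers. Parts (c) and (d) are obvious.

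Let $K=0$. Part (a) is Tanaka's decomposition \cite{Tanaka}, in the form given in \cite[Lemma 2.6]{AGKV}. Namely, the successive times $\nu_k$ at which $S_n\ge S_{\nu_k}$ for all $n\ge\nu_k$ are finite and cut the sequence into i.i.d.\ blocks, and $S_{\nu_1}$ is distributed as the first weak ascending ladder height under $\PP$. In particular, $S_n\to\infty$. By \eqref{eq:Pstar} and (R3),
\begin{align*}
\sum_{n\ge1}\EE^*\{\min(1,|\beta_n|\re^{-S_{n-1}})\}&\le\int\EE\{\min(1,|\beta|\re^{-s})\,h(s+\xi)\}\,U(\rd s)\\
&\le C\,\EE\{(1+\ln^+|\beta|)(1+\ln^+|\beta|+\xi^+)\}<\infty,
\end{align*}
which proves (b). Since $h$ is monotone, the density on $\calF_{n+k}$ of the measure in (c) does not exceed $h(S_{n+k})\one_{\{\tau>n+k\}}$, and (c) follows. In (d), the group contains $g_{n+1}=w_{n+1}\circ w_n^{-1}$ a.s.\ on $\{\tau>n+1\}$. For each $t$ there is $n$ with $\PP(\tau>n,\,S_n\ge t)>0$. By independence, the group contains $g_1$ a.s.\ on $\{\ln|\alpha_1|\ge-t\}$, and $t$ is arbitrary.

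For (e), with any $K$, we follow Grintsevichyus \cite{Gr}. Let $\pi(u):=\PP^*(\Upsilon=u)$. By (a), $\pi(u)=\EE^*\{\pi(w_{\nu_1}(u))\}$. If $\pi\not\equiv0$, the finite set on which $\pi$ is maximal is a.s.\ mapped into itself by $w_{\nu_1}$. This map is an expansion with positive probability, so the set is a single point $u$. Then $\Upsilon=\lim_k w_{\nu_k}^{-1}(u)=u$, $\PP^*$-a.s. By (c), $w_n^{-1}(u)=u$ a.s.\ on $\Omega_n$. Now (d) gives resonance, a contradiction.
\end{proof}

\subsection{The ladder chain}
Let $K\le0$. Put $Qy:=\EE\{y\circ w_\tau\}$, so that $Q^ky(x)=\EE\{y(X_{\tau_k})\}$, and let $B_n^*:=\sum_{k\le n}|\beta_k/A_{k-1}|$.

\begin{lemma}\label{lm:ladder}
\begin{itemize}
\item[\rm(a)] Assume only that $K\le0$ and $\EE\{|\beta|\}<\infty$. Then, for every $x$, $X_{\tau_k}$ converges in law to a random variable $Z$ that does not depend on $x$. The law of $Z$ is non-degenerate and is stationary for $Q$.
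\item[\rm(b)] Under Assumption \ref{as:2}, $\EE\{V(Z)\}<\infty$. If $y$ is continuous and $O(V)$, then so is $Qy$, and $Q^ky\to\EE\{y(Z)\}$ pointwise. Moreover, for each $L$, the variables
\[
Y_n:=\one_{\{\tau>n\}}\,\ell(A_n)^{-1}\sup\nolimits_{|x|\le L}V(w_n(x))
\]
are uniformly integrable under $\PP^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (R3), $\EE\{B_\tau^*\}=\EE\{|\beta|\}\int\re^{-s}\,U(\rd s)<\infty$. The maps $\tilde g_k:=w_{\tau_k}\circ w_{\tau_{k-1}}^{-1}$ are i.i.d., with $\lambda:=\EE\{|A_\tau|\}<1$ and $\EE\{|\tilde g_1(0)|\}\le\EE\{B_\tau^*\}$. Reversing their order, we see that $X_{\tau_k}$ has the same law as
\begin{equation}\label{eq:back}
\tilde g_1\circ\dots\circ\tilde g_k(x)=A_{\tau_k}x+Z_k,\qquad Z_k:=\sum_{j\le k}A_{\tau_{j-1}}\,\tilde g_j(0).
\end{equation}
The $j$th term has mean modulus at most $C\lambda^{j}$. Hence $Z_k$ converges a.s.\ to some $Z$, whose law is stationary.

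Suppose that $Z\equiv z$. Then $w_\tau$ fixes $z$ a.s. In particular, $g_1$ fixes $z$ on $\{|\alpha_1|<1\}$. Given any first step, with positive probability all further steps up to time $\tau$ are contractions, and these fix $z$. Hence $g_1(z)=z$ a.s., which is excluded.

(b) Let $K<0$. Then $\PP(\tau\ge k)\le(\EE\{|\alpha|^{\kappa/2}\})^{k-1}$ decays geometrically, and
\[
\EE^*\{|\beta_k/A_{k-1}|^\kappa;\,\tau\ge k\}=\EE\{|\alpha\beta|^\kappa\}\,\PP(\tau\ge k).
\]
Therefore
\begin{equation}\label{eq:Bstar}
\EE^*\{(B_\tau^*)^\kappa\}<\infty,
\end{equation}
where $\tau=\infty$ is allowed. It follows that $\EE\{|\tilde g_1(0)|^\kappa\}=\EE^*\{|B_\tau|^\kappa;\,\tau<\infty\}<\infty$, so the $\kappa$th moments of the terms in \eqref{eq:back} also decay geometrically.

Thus, for all $K\le0$, $\sup_k|Z_k|$ has finite $V$-moment, and the assertions about $Q$ follow by dominated convergence. On $\{\tau>n\}$ we have $|A_n|\ge1$ and $|w_n(x)|\le|A_n|(|x|+B_n^*)$. For $K<0$ this gives $Y_n\le1+(L+B_\tau^*)^\kappa$, and \eqref{eq:Bstar} applies. For $K=0$ it gives $Y_n\le C+B_n^*/\ell(A_n)$, where $\EE^*\{B_n^*/\ell(A_n)\}\le\EE\{B_\tau^*;\,\tau>n\}\to0$.
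\end{proof}

\subsection{The self-similar measure}\label{sec:m}
For an affine map $w$ with slope $a$ and a measure $\eta$, write
\[
(w^{-1}\eta)(D):=\eta(w(D)),\qquad \eta\circ w:=|a|^{-1}\,w^{-1}\eta.
\]
When $\eta$ is a function, $\eta\circ w$ is the usual composition. For a profile $\gamma$, let $\gamma_u$ be its translate by $u$. If $a\in\GG$, then $w(D)-u=a(D-w^{-1}(u))$ gives $\gamma_u\circ w=|a|^\kappa\gamma_{w^{-1}(u)}$. Hence
\begin{equation}\label{eq:intertw}
(\gamma\star\eta)\circ w=|a|^\kappa\,\gamma\star(w^{-1}\eta).
\end{equation}

For $K\ne0$, the measure $m$ is the law of $\Upsilon$ under $\PP^*$, and \eqref{eq:m} follows by conditioning on the first step. For $K\le0$, put
\begin{equation}\label{eq:mk}
m_0:=\PP^*(\Upsilon\in\cdot\,,\ \tau=\infty),\qquad m_k:=\EE\{|A_{\tau_k}|^\kappa\,w_{\tau_k}^{-1}m_0\},\qquad m=\sum_{k\ge0}m_k.
\end{equation}
If $K<0$, the last equality is the decomposition of the law of $\Upsilon$ according to the last finite ladder epoch. If $K=0$, it is the definition of $m$. In all cases $m$ has no atoms, by Lemma \ref{lm:Pstar}(e). Also $m_0\ne0$, and $\int|u|^\kappa m_0(\rd u)<\infty$ by \eqref{eq:Bstar}. From \eqref{eq:intertw},
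\begin{equation}\label{eq:Qk}
Q^k(\gamma\star m_0)=\gamma\star m_k.
\end{equation}

\begin{lemma}\label{lm:m}
If $K=0$, then $m$ satisfies \eqref{eq:m}, and $m([-R,R])\le CV(R)$ for all $R\ge1$.
\end{lemma}

This is proved in \S\ref{sec:A1}. Note that if $(-\infty,p]$ is invariant, then all $w_n^{-1}$ map $[p,\infty)$ into itself. Since $\Upsilon=\lim w_n^{-1}(p)$, the measure $m$ is then carried by $[p,\infty)$.

\begin{lemma}\label{lm:converse}
If $\gamma\ge0$ is a profile and $\gamma\star m$ is a locally bounded function, then it is a solution. Suppose that $\chi$ is a regular profile, and that either $K>0$, or $(-\infty,p]$ is invariant and $\chi$ vanishes on $(-\infty,0)$. Then $\chi\star m$ is a continuous solution.
\end{lemma}

\begin{proof}
By \eqref{eq:m} and \eqref{eq:intertw}, $T(\gamma\star m)=\gamma\star m$. Since $\RR^*/\GG$ is compact, a regular profile satisfies
\begin{equation}\label{eq:reg}
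|\chi(x)|\le C|x|^\kappa,\qquad |\chi'(x)|\le C|x|^{\kappa-1}.
\end{equation}
As $m$ has no atoms, $\int\chi(x-u)\,m(\rd u)$ is continuous by dominated convergence. In the half-line case, the integral extends only over $[p,x]$.
\end{proof}

\section{The profile of a solution}\label{sec:profile}
For a solution $y$ and a test function $f\in C_c(\RR)$, set
\[
N_n(f):=\int_\RR y(w_n(x))\,f(x)\,\rd x,\qquad M_n(f):=\frac{N_n(f)}{\ell(A_n)}.
\]
If $y\ge0$ or $y\in\calH$, then $N_n(f)$ is a $\PP$-martingale, by Fubini's theorem.

\begin{proposition}\label{pr:profile}
Let $y$ be a non-negative solution, or let $K\le0$ and $y\in\calH$. There is a non-random profile $\gamma$ such that, $\PP^*$-a.s.\ in the vague topology,
\begin{equation}\label{eq:limit}
\frac{y(A_n\,\cdot)}{\ell(A_n)}\to\gamma,\qquad \frac{y\circ w_n}{\ell(A_n)}\to\gamma_\Upsilon.
\end{equation}
If $y\in\calH$, then $\gamma$ is a function bounded by $C|x|^\kappa$. If $y\ge0$, then
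\begin{equation}\label{eq:growth}
\limsup_{R\to\infty}\frac{1}{R\,\ell(R)}\int_{-R}^{R}y(x)\,\rd x\le C\,\gamma([-1,1]).
\end{equation}
\end{proposition}

We call $\gamma$ \emph{the profile of $y$}.

\begin{proof}
\emph{Convergence.} If $N_n$ is any non-negative $\PP$-martingale, then $N_n/\ell(A_n)$ is a $\PP^*$-supermartingale. Indeed, for $D\in\calF_n$,
\[
\EE^*\{N_{n+1}/\ell(A_{n+1});D\}=\EE\{N_{n+1};D\cap\Omega_{n+1}\}\le\EE\{N_n;D\cap\Omega_n\}=\EE^*\{N_n/\ell(A_n);D\}.
\]
For $y\ge0$, we apply this to a countable dense family of functions $f\ge0$. It follows that $y\circ w_n/\ell(A_n)$ converges vaguely, $\PP^*$-a.s.

Now let $K\le0$ and $y\in\calH$. By Lemma \ref{lm:ladder}(b),
\[
\EE\{|N_{n\wedge\tau}(f)|\}\le\EE\{|N_\tau(f)|\}+\EE^*\{|M_n(f)|;\,\tau>n\}\le C.
\]
So $N_{n\wedge\tau}(f)$ is a difference of two non-negative martingales, and $M_n(f)$ converges $\PP^*$-a.s.\ on $\{\tau=\infty\}$. Along a.e.\ path, the functions $y\circ w_n/\ell(A_n)$ are locally uniformly bounded. Hence they converge vaguely on this event, which has positive $\PP^*$-probability (equal to one if $K=0$).

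\emph{The limit is a profile.} We have $y(A_nx)=y(w_n(x+B_n))$ and $B_n\to\Upsilon$. So the two sequences in \eqref{eq:limit} converge on the same event, and their limits differ by the shift $\Upsilon$. The first sequence depends only on the products $A_n$. By the Hewitt--Savage law, applied to the blocks of Lemma \ref{lm:Pstar}(a), it converges a.s.\ and its limit $\gamma$ is non-random.

Let $(A_k')$ be the products of an independent sequence with law $\PP^*$. By Lemma \ref{lm:Pstar}(c), a.s.\ on $\Omega_n$ both $y(A_k'\,\cdot)/\ell(A_k')$ and $y(A_nA_k'\,\cdot)/\ell(A_nA_k')$ tend to $\gamma$ as $k\to\infty$. Hence the relation $\gamma(aD)=|a|^{1+\kappa}\gamma(D)$ holds with $a=A_n$. The numbers $a$ for which it holds form a closed group, which contains $\GG$ by Lemma \ref{lm:Pstar}(d). For $y\in\calH$, the bound on $\gamma$ follows from $\ell\asymp V$.

\emph{Growth.} Let $\Psi(R)$ be the expression under the upper limit in \eqref{eq:growth}. By \eqref{eq:limit}, $\limsup_n\Psi(|A_n|)\le\gamma([-1,1])$ a.s. Take any sequence $R_j\to\infty$. By (R2), applied to the walk $(S_{\nu_k})$, there is $C_1$ such that, with probability at least $\frac12$, infinitely many of the intervals $[R_j,C_1R_j]$ contain some $|A_n|$. Since $\Psi(R)\le C\Psi(a)$ for $1\le R\le a\le C_1R$, we get $\liminf_j\Psi(R_j)\le C\gamma([-1,1])$. This proves \eqref{eq:growth}.
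\end{proof}

\section{The supercritical case}\label{sec:super}
Here $K>0$, so that $\PP^*=\PP$, $\ell\equiv1$ and $\kappa=0$. Suppose that $y=\gamma\star m$ is locally bounded, where $\gamma\ge0$ is a profile. Given $\calF_n$, the law of $\Upsilon$ is $w_n^{-1}m$, so \eqref{eq:intertw} yields
\begin{equation}\label{eq:UI}
N_n(f)=\EE\Bigl\{\int f\,\rd\gamma_\Upsilon\Bigm|\calF_n\Bigr\}.
\end{equation}
Therefore \emph{the profile of $\gamma\star m$ is $\gamma$}. This gives uniqueness in Theorems \ref{th:bounded} and \ref{th:positive}(a).

\subsection{Bounded solutions}
\begin{proof}[Proof of Theorem \ref{th:bounded}]
Constants are profiles, so we may assume that all functions are non-negative. Formula \eqref{eq:Poisson} defines a solution by Lemma \ref{lm:converse}. Conversely, let $y$ be a bounded solution. By \eqref{eq:limit}, its profile is a bounded function $\chi$, and bounded convergence gives
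\[
\int yf\,\rd x=\lim_{n\to\infty}\EE\{N_n(f)\}=\EE\Bigl\{\int\chi(x-\Upsilon)f(x)\,\rd x\Bigr\}.
\]
This is \eqref{eq:Poisson}. If $\GG=\RR^*$, all profiles are constant. Otherwise there is a non-constant regular profile, and it gives a b.c.-solution, which is non-constant by uniqueness.
\end{proof}

The case $K>0$ of Theorem \ref{th:growth} follows at once.

\subsection{A maximum principle in the mean}
For unbounded $y$, the martingale $N_n(f)$ might lose mass in the limit. The next result will rule this out.

\begin{proposition}\label{pr:max}
Let $K>0$ and $\EE\{|\beta|\}<\infty$. There is $r\ge1$ with the following property. If $u\ge0$ is locally bounded, $u\le Tu$ a.e., $u=0$ on $[-r,r]$, and
\[
\varepsilon(R):=\sup_{s\ge R}\frac1s\int_{-s}^su(x)\,\rd x\to0\qquad(R\to\infty),
\]
then $u=0$ a.e.
\end{proposition}

\begin{proof}
\emph{Step 1: a strict supersolution of the adjoint equation.} Let $\theta(t):=\re^{-|t|}$. By (R1), $C_0:=\sup_t\sum_{n\ge0}\EE\{\theta(t-S_n)\}<\infty$. Define
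\[
\delta_b(t):=\frac{48\,|b|}{r}\bigl[\theta(t-\ln r)+\theta(t-\ln|b|)\bigr]\quad(\delta_0:=0),\qquad
\eta(t):=\frac{\theta(t)}{r}+\EE\{\delta_\beta(t-\xi)\},
\]
and $\phi(t):=1+\sum_{n\ge0}\EE\{\eta(t-S_n)\}$. Fix $r\ge1$ with $r\ge C_0(1+96\,\EE\{|\beta|\})$. Then
\begin{equation}\label{eq:phi}
1\le\phi\le2,\qquad \phi(t)=\EE\{\phi(t-\xi)\}+\eta(t),\qquad \phi(t+s)\le\re^{|s|}\phi(t),
\end{equation}
the last property being inherited from $\theta$. Put $\rho(x):=|x|^{-1}\phi(\ln|x|)\,\one_{\{|x|>r\}}$. We claim that
\begin{equation}\label{eq:rho}
|v|\,\rho(v+b)\le\phi(\ln|v|)+\delta_b(\ln|v|)\qquad(v\ne0,\ b\in\RR).
\end{equation}
There are three cases.
\begin{itemize}
\item If $|v|\le r/2$, the left side is at most $1$, because $\rho\le2/r$.
\item If $|v|\le2|b|$, the left side is at most $2|v|/r$, while $\theta(\ln|v|-\ln|b|)\ge|v|/(4|b|)$.
\item Let $|v|>\max(r/2,\,2|b|)$, and put $q:=|v|/|v+b|$. By \eqref{eq:phi}, the left side is at most $\max(1,q^2)\,\phi(\ln|v|)$. Since $q^2\le1+6|b|/|v|$, this is at most $\phi(\ln|v|)+12|b|/|v|$. On the other hand, $\theta(\ln|v|-\ln r)\ge r/(4|v|)$.
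\end{itemize}
So \eqref{eq:rho} holds. Put $v=z/\alpha$ and $b=\beta$, take expectations and use \eqref{eq:phi}. We obtain
\begin{equation}\label{eq:adj}
\EE\{|\alpha|^{-1}\rho(z/\alpha+\beta)\}\le\rho(z)-\frac{1}{rz^2}\qquad(|z|>r).
\end{equation}

\emph{Step 2: the flux to infinity.} Multiply $u\le Tu$ by $\rho$ and integrate over $[-R,R]$. In the part where $|g_1(x)|\le R$, substitute $z=g_1(x)$ and apply \eqref{eq:adj}. Cancelling the finite integral $\int_{-R}^R\rho u$, we find
\[
\int_{r<|z|\le R}\frac{u(z)}{rz^2}\,\rd z\le\EE\Bigl\{\int_{-R}^R\rho(x)\,u(g_1(x))\,\one_{\{|g_1(x)|>R\}}\,\rd x\Bigr\}.
\]
We estimate the inner integral on the right for a fixed pair $(\alpha,\beta)$, writing $z=\alpha(x-\beta)$.

Where $|x|\ge|\beta|$, we have $R<|z|\le2|\alpha|R$ and $\rho(x)\,\rd x\le4\,\rd z/|z|$. Summing over dyadic shells, we see that this part is at most $8\,\varepsilon(R)\,(2+\log_2^+|\alpha|)$. Where $|x|<|\beta|$, we have $R<|z|<2|\alpha\beta|$ and $\rho\le2/r$, so this part is at most $4|\beta|\,\varepsilon(R)/r$.

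The right side is therefore at most $C\varepsilon(R)$. Letting $R\to\infty$ gives $u=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:positive}\textup{(a)}]
In view of Lemma \ref{lm:converse}, only necessity remains; continuity of $y$ will not be used. Let $\gamma$ be the profile of the solution $y\ge0$. By Fatou's lemma and \eqref{eq:limit}, $\gamma\star m\le y$. Hence $\gamma\star m$ is a locally bounded function, and it is a solution with profile $\gamma$.

Thus $y_0:=y-\gamma\star m$ is a non-negative solution with zero profile. By \eqref{eq:growth}, $R^{-1}\int_{-R}^Ry_0\to0$. The function $u:=(y_0-\sup_{[-r,r]}y_0)^+$ satisfies $u\le Tu$ by Jensen's inequality, so Proposition \ref{pr:max} shows that $y_0$ is essentially bounded. By Theorem \ref{th:bounded}, $y_0=0$ a.e.
\end{proof}

\section{The critical and subcritical cases}\label{sec:sub}

\subsection{Positive solutions}
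The first two lemmas require only $K\le0$ and $\EE\{|\beta|\}<\infty$. Let $\Sigma$ be the closed semigroup of invertible affine maps generated by the support of the law of $g_1$.

\begin{lemma}\label{lm:min}
A continuous solution $y\ge0$ attains its minimum $c=\EE\{y(Z)\}$, and the set $F:=\{y=c\}$ is mapped into itself by $\Sigma$.
\end{lemma}

\begin{proof}
The function $Ty$ is lower semicontinuous and equals $y$ a.e., so $Ty\le y$ everywhere. Thus $y(X_n)$ is a non-negative supermartingale, and $y(x)\ge\EE\{y(X_{\tau_k})\}$. By Lemma \ref{lm:ladder}(a) and Fatou's lemma, $y(x)\ge\EE\{y(Z)\}=c$ for every $x$. Hence $y(Z)=c$ a.s., and $F\ne\emptyset$. For $x\in F$, the inequality $Ty(x)\le c$ forces $g_1(x)\in F$ a.s. It remains to note that $F$ is closed.
\end{proof}

The next lemma is a version of a known fact about supports of perpetuities (cf.\ \cite[\S2.5]{BDMik}).

\begin{lemma}\label{lm:half}
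If a closed set $F\ne\emptyset,\RR$ is mapped into itself by $\Sigma$, then it contains an invariant half-line. Two half-lines of opposite directions cannot both be invariant.
\end{lemma}

\begin{proof}
The semigroup $\Sigma$ contains a contraction $g'$ and an expansion $g''$. They can be chosen with distinct fixed points. Otherwise, all contractions in $\Sigma$ would fix the same point. So would every $g\in\Sigma$, because $g\circ(g')^n$ is a contraction for large $n$, and this is resonance.

After squaring $g'$ and $g''$ and choosing a suitable coordinate, we have $g'(x)=1+b(x-1)$ and $g''(x)=ax$, with $0<b<1<a$. Let $i,n\to\infty$ in such a way that $a^ib^n\to1$. Then $(g')^n\circ(g'')^i$ tends to the translation $x\mapsto x+1$. The closed set $F$ contains the fixed point $1$ of $g'$. It therefore contains all the points $(g')^n(1+j)=1+jb^n$ ($j,n\ge0$), and hence the half-line $[1,\infty)$.

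The complement $F^c$ is open and non-empty. It cannot be bounded, since $F^c\subset(g')^n(F^c)$ for all $n$. So $F$ contains no half-line of the opposite direction. The largest half-line in $F$ is therefore invariant.

Finally, two opposite invariant half-lines would both contain the fixed point of $g'$. Their intersection would be a compact interval mapped into itself by $\Sigma$. Because of $g''$, it would be a single point, which again means resonance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:positive}\textup{(b), (c)}]
Part (b) follows from Lemmas \ref{lm:min} and \ref{lm:half}. In (c), sufficiency is given by Lemma \ref{lm:converse}. Uniqueness follows by evaluating $y$ to the left of $p$ and then taking Laplace transforms, since $\gamma$ and $m$ are carried by right half-lines and have polynomial growth.

For necessity, subtract the minimum of $y$. By the two lemmas, we may then assume that $y$ vanishes on an invariant half-line $(-\infty,p]$ (changing $p$ if necessary; this does not affect $m$). The profile $\gamma$ of $y$ is carried by $[0,\infty)$, and by homogeneity it has no atom at $0$.

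Let $f\ge0$ be supported in $(-\infty,p+L]$, where $L\ge1$. Invariance gives $w_n(x)\le p+A_n(x-p)$, whence
\begin{equation}\label{eq:Nbound}
N_n(f)\le\frac{\|f\|_\infty}{A_n}\int_p^{p+LA_n}y(z)\,\rd z.
\end{equation}
By optional stopping and \eqref{eq:Pstar},
\begin{equation}\label{eq:stop}
\int yf\,\rd x=\EE\{N_\tau(f);\,\tau\le n\}+\EE^*\{M_n(f);\,\tau>n\}.
\end{equation}
On $\{\tau>n\}$ we have $A_n\ge1$, so \eqref{eq:Nbound} and \eqref{eq:growth} show that $M_n(f)$ is bounded there by a constant. Letting $n\to\infty$ and using \eqref{eq:limit}, we obtain $y=Qy+\gamma\star m_0$. By \eqref{eq:Qk},
\begin{equation}\label{eq:iter}
y=Q^ky+\sum_{j<k}\gamma\star m_j\qquad(k\ge1).
\end{equation}
Now $A_{\tau_k}<1$, $A_{\tau_k}\to0$ $\PP$-a.s., and $y$ is continuous with $y(p)=0$. So \eqref{eq:Nbound} gives $\int fQ^ky\,\rd x=\EE\{N_{\tau_k}(f)\}\to0$. Hence $y=\gamma\star m$.
\end{proof}

Corollary \ref{cor} follows by applying Theorem \ref{th:positive} to $\pm y+\mathrm{const}$ and using the list of profiles in \S\ref{sec:results}.

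\begin{remark}\label{rm:contr}
Consider equation \eqref{eq:func} with finitely many terms, where $0<|a_i|\le1$ and some $|a_i|<1$. Then all continuous solutions $y\ge0$ are constant. Indeed, Lemma \ref{lm:min} still applies, and $y(x)=c$ whenever $y$ is bounded on the $\Sigma$-orbit of $x$. If $\Sigma$ contains no non-trivial translation, the isometries among the given maps have a common fixed point. Every long enough interval centred there is mapped into itself, so all orbits are bounded. If $\Sigma$ contains such a translation, the proof of Lemma \ref{lm:half} shows that either $F=\RR$ or $F$ contains an invariant half-line, say $(-\infty,p]$. In the latter case $X_n\le\max(x,p)$, and again $y(X_n)$ is bounded.
\end{remark}

\subsection{Slowly growing solutions}
\begin{proof}[Proof of Theorem \ref{th:growth} for $K\le0$]
\emph{Step 1: representation.} Let $y\in\calH$ have profile $\chi$. Lemma \ref{lm:ladder}(b) allows us to pass to the limit in \eqref{eq:stop}, which gives
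\begin{equation}\label{eq:PoissonQ}
y-Qy=\chi\star m_0\qquad\text{(a.e.)}.
\end{equation}
Thus \eqref{eq:iter} holds with $\gamma=\chi$. Since $Q^ky\to\EE\{y(Z)\}$, the stated representation follows. In particular, $y$ is constant if $\chi=0$, and this is so when $y=o(V)$.

\emph{Step 2: a linear constraint.} For a regular profile $\chi$, the function $\varphi:=\chi\star m_0$ is continuous and $O(V)$. Define
\[
\Lambda(\chi):=\EE\{\varphi(Z)\}.
\]
This functional is non-zero, because $\Lambda(|x|^\kappa)>0$. If $y\in\calH$ has a regular profile $\chi$, then \eqref{eq:PoissonQ} holds everywhere, and the stationarity of $Z$ gives $\Lambda(\chi)=0$. When $\GG$ is not discrete, all profiles are regular. Hence $\dim\calH\le1$ for $\GG=\RR^*$, and $\dim\calH\le2$ for $\GG=(0,\infty)$.

\emph{Step 3: construction.} Let $\chi$ be a regular profile with $\Lambda(\chi)=0$. For $R\ge1$ and $|x|,|x'|\le R$, \eqref{eq:reg} gives
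\begin{equation}\label{eq:diff}
|\chi(x-u)-\chi(x'-u)|\le\begin{cases}CR^\kappa,&|u|\le2R,\\ CR\,|u|^{\kappa-1},&|u|>2R.\end{cases}
\end{equation}
The $m$-integral of the right side is at most $CV(R)$. For $K=0$ this follows from Lemma \ref{lm:m} by summing over dyadic shells. For $0<\kappa\le1$ it is obvious. For $\kappa>1$ it holds because $\EE^*\{|\Upsilon|^{\kappa-1}\}<\infty$: the $n$th term of the series $\Upsilon$ has $(\kappa-1)$th moment $C(\EE\{|\alpha|\})^{n-1}$ under $\PP^*$, and $\EE\{|\alpha|\}<1$. Consequently,
\[
y(x):=\EE\Bigl\{\int[\chi(x-u)-\chi(Z-u)]\,m(\rd u)\Bigr\}
\]
converges absolutely and defines a continuous function with $y=O(V)$.

By \eqref{eq:Qk} and the equality $\EE\{Q^k\varphi(Z)\}=\Lambda(\chi)=0$, we have $y=\sum_kQ^k\varphi$, where $\sum_k|Q^k\varphi|=O(V)$. Hence
\begin{equation}\label{eq:yQy}
y-Qy=\varphi.
\end{equation}
Furthermore, $y(x)-y(x')=\int[\chi(x-u)-\chi(x'-u)]\,m(\rd u)$. The homogeneity of $\chi$ and \eqref{eq:m} imply that $Ty(x)-Ty(x')=y(x)-y(x')$. So $Ty=y+d$ for a constant $d$, and optional stopping gives
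\begin{equation}\label{eq:d}
y(x)+d\,\EE\{n\wedge\tau\}=\EE\{y(X_\tau);\,\tau\le n\}+\EE^*\{y(X_n)/\ell(A_n);\,\tau>n\}.
\end{equation}

\emph{Step 4: $d=0$.} If $K=0$, the right side of \eqref{eq:d} is bounded by Lemma \ref{lm:ladder}(b), while $\EE\{\tau\}=\infty$. Hence $d=0$.

If $K<0$, then $m$ is a probability measure, and
\[
y(x)-y(0)-\chi(x)=\int[\chi(x-u)-\chi(-u)-\chi(x)]\,m(\rd u)=o(|x|^\kappa)\qquad(|x|\to\infty)
\]
by \eqref{eq:reg}, \eqref{eq:diff} and dominated convergence. Thus $y(X_n)/\ell(A_n)\to\chi(x-\Upsilon)$, $\PP^*$-a.s., and the right side of \eqref{eq:d} tends to $Qy(x)+\varphi(x)$. By \eqref{eq:yQy} this equals $y(x)$, so again $d=0$.

We have shown that $y\in\calH$. If $y$ is constant, then $\varphi=0$ by \eqref{eq:yQy}. But $|a|^{-\kappa}\varphi(ax)\to m_0(\RR)\,\chi(x)$ for $x\ne0$ as $|a|\to\infty$ in $\GG$, so then $\chi=0$. The linear map $\chi\mapsto y$ therefore embeds the kernel of $\Lambda$ in $\calH$ modulo constants. This kernel has dimension $0$, $1$ or $\infty$ in the three cases of the theorem.
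\end{proof}

\subsection{Pantograph equation}
Consider \eqref{eq:pant} with finitely many $a_i>0$ and $a:=\max_i a_i>1$. In the associated AE, $\beta$ has the unit exponential distribution, and $(-\infty,0]$ is invariant.

The two equations have the same non-negative continuous solutions. Such a solution of the AE satisfies \eqref{eq:pant} by differentiation. Conversely, if $y\ge0$ solves \eqref{eq:pant}, then $\re^xy(x)$ is non-decreasing, and integration gives $y(x)=c\,\re^{-x}+Ty(x)$ with $c\ge0$. The inequality $y\ge Ty$ implies that $I(R):=\int_{-R}^Ry$ satisfies $I(a(R-1))\le CI(R)$. So $I$ grows at most polynomially, and $c=0$.

Suppose that the numbers $\ln a_i$ are not all commensurable. Then \eqref{eq:canon} lists all solutions of \eqref{eq:pant} that are bounded on one side, whatever the sign of $K$. They are monotone, and hence $O(V)$ by \eqref{eq:growth}. In particular, the Liouville theorem of \cite{BDMO} for $K=0$ remains true for growth $o(\ln|x|)$ and fails for growth $O(\ln|x|)$.

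Suppose instead that the $\ln a_i$ are commensurable and $K>0$. Since $m$ has a density, every bounded profile gives a continuous solution \eqref{eq:Poisson}, and there are no other bounded solutions. This extends to any number of terms the family found by Kato \& McLeod \cite{KM}.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lm:m}}\label{sec:A1}
\emph{Invariance.} For $t\ge0$, let $\PP_t^*$ be the measure of total mass $h(t)$ whose density with respect to $\PP$ on $\calF_n$ is $h(t+S_n)\,\one\{\min_{k\le n}S_k\ge-t\}$. For $t<0$, put $\PP^*_t:=0$. These measures increase with $t$, and $\PP_0^*=\PP^*$.

Let $t\ge0$, and let $\sigma$ be either $1$ or $\tau$. By the form of the density, the restriction of $\PP_t^*$ to $\{\sigma<\infty\}$ is obtained by running $\PP$ up to time $\sigma$ and continuing with $\PP^*_{t+S_\sigma}$. For $\sigma=\tau$, this part has mass $\EE\{h(t+S_\tau)\}=h(t)-1$. The remaining part has mass $1$ and dominates $\PP^*$, so it equals $\PP^*$.

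Iterating, we see that $\PP_t^*$ is the sum over $k\ge0$ of the measures obtained by running $\PP$ up to $\tau_k$, on the event $\{S_{\tau_k}\ge-t\}$, and continuing with $\PP^*$. There is no remainder, since their masses add up to $h(t)$. Hence the distribution of $\Upsilon$ under $\PP_t^*$ is
\[
m^{(t)}=\sum_{k\ge0}\EE\{w_{\tau_k}^{-1}m_0;\ S_{\tau_k}\ge-t\},
\]
which increases to $m$ as $t\to\infty$. The choice $\sigma=1$ gives $m^{(t)}=\EE\{g_1^{-1}m^{(t+S_1)}\}$, and \eqref{eq:m} follows by monotone convergence.

\emph{Growth.} By \eqref{eq:back}, $w_{\tau_k}^{-1}(u)$ has the same law as $\zeta_k:=(u-Z_k)/A_{\tau_k}$. The sequence $\zeta_k=\tilde g_k^{-1}(\zeta_{k-1})$ is a Markov chain started at $u$. It suffices to bound its expected number of visits to $[-R,R]$, uniformly in $u$.

Since $Z$ is non-degenerate, there is $\delta>0$ such that $\PP(|Z-u|>\delta)\ge2\delta$ for all $u$. If $|\zeta_k|\le R$, then $|Z-u|\le R|A_{\tau_k}|+|Z-Z_k|$. The supremum of the right side over $k\ge k_0$ has mean at most $CR\lambda^{k_0}$. So, for a suitable $k_0\le CV(R)$, it exceeds $\delta$ with probability at most $\delta$.

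Thus, from any starting point, the chain avoids $[-R,R]$ at all times $k\ge k_0$ with probability at least $\delta$. By the strong Markov property, the expected number of visits is at most $k_0/\delta$. \qed

\subsection{The first moment cannot be weakened}\label{sec:A2}
\begin{proposition}\label{pr:sharp}
Let $\Phi(t)\ge\ln(1+t)$ and $\Phi(t)=o(t)$ as $t\to\infty$. There is an AE with $\alpha\equiv2$ and $\EE\{\Phi(|\beta|)\}<\infty$ that has a continuous solution $y\ge0$ not of the form $c+\gamma\star m$.
\end{proposition}

\begin{proof}
Let $\psi_0\ge0$ be a non-zero continuous function supported in $[1,2]$, and let $n_0:=1$. We define $n_j$, $p_j$ and $\psi_j$ inductively. Choose $L_j\ge\max(j,\,n_{j-1},\,\|\psi_{j-1}\|_\infty)$ such that $\psi_{j-1}$ is supported in $[0,L_j]$. Then choose an even integer $n_j\ge8L_j$ so large that
\[
p_j:=2^jL_j^3/n_j\le4^{-j},\qquad p_j\,\Phi(n_j/2)\le2^{-j}.
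\]
Define $\psi_j$ by $\psi_j(2x+n_j):=\psi_{j-1}(x)/p_j$. It is supported in $[n_j,\,n_j+2L_j]$ and bounded by $L_j/p_j$.

Let $J$ take the value $1$ with probability $\frac12$, the value $n_j$ with probability $p_j$ ($j\ge1$), and the value $0$ otherwise. Put $\alpha\equiv2$ and $\beta=-J/2$. Then $\EE\{\Phi(|\beta|)\}<\infty$ and
\[
X_n=2^nx+D_n,\qquad D_n:=\sum_{k\le n}2^{n-k}J_k.
\]
Since $J$ is odd with probability $\frac12$, induction shows that $D_n$ is uniformly distributed modulo $2^n$. Hence $\PP(X_n\in I)\le2^{-n}(|I|+1)$ for every interval $I$.

Put $r_0:=T\psi_0$ and $r_j(x):=\EE\{\psi_j(2x+J);\,J\ne n_j\}$ for $j\ge1$, so that $T\psi_j=\psi_{j-1}+r_j$. Each function $u_j:=\sum_{n\ge0}T^nr_j$ is continuous, as the series converges uniformly. For $j\ge1$,
\[
u_j(x)=\sum_{n\ge1}\EE\{\psi_j(X_n);\,J_n\ne n_j\}.
\]
Let $|x|\le j$. Then the terms with $2^n\le n_j/(4L_j)$ vanish. Indeed, if all $J_k<n_j$, then $X_n\le n_j/2$. If some $J_k\ge n_j$ but $J_n\ne n_j$, then $D_n\ge2n_j$, and so $X_n>n_j+2L_j$. The remaining terms give
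\[
u_j(x)\le\frac{3L_j^2}{p_j}\cdot\frac{8L_j}{n_j}=24\cdot2^{-j}.
\]
Consequently $u:=\sum_{j\ge0}u_j$ is continuous, and so is the locally finite sum $\psi:=\sum_{j\ge0}\psi_j$. We have $T\psi=\psi+\sum_jr_j$ and $Tu=u-\sum_jr_j$. Thus $y:=\psi+u$ is a non-zero, non-negative continuous solution.

Its profile is zero. Indeed, $T^nu\downarrow0$, so $u\circ w_n\to0$ in mean on compact sets. Also, $\int\psi_j\le2L_j^2/p_j\le2^{1-j}n_j$, whence $R^{-1}\int_{-R}^R\psi\to0$; since $B_n$ converges, $\psi\circ w_n\to0$ vaguely, a.s. If $y$ were of the form $c+\gamma\star m$, then by \eqref{eq:UI} the martingales $N_n(f)$ would be uniformly integrable, with limit zero. This would give $y=0$, a contradiction.
\end{proof}

\end{document}
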